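\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\newcommand\sfu{{\sf u}}
\newcommand\sfv{{\sf v}}
\newcommand\loc{\textnormal{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of $C^{1+\alpha}$-regularity]
{A short proof of Krylov's $C^{1+\alpha}$-regularity theorem
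for nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Krylov showed that the first boundary value problem for
$\partial_t v+H(v,Dv,D^2v,t,x)=0$ has a $C$-viscosity or
$L_p$-viscosity solution of class $C^{1+\alpha}_{\loc}$. Here $H$ is
uniformly elliptic, measurable in $t$, and continuous in $(v,Dv)$, and
its principal part has small oscillation in $x$. We prove this theorem
using only classical linear theory and Schauder's fixed point theorem.
The regularity comes from applying the Krylov--Safonov estimate to
$u(t,x+h\eta)-u(t,x)$, as a function of $(t,x,\eta)$, for one fixed $h$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bS$ be the space of symmetric $d\times d$ matrices with the norm
$|X|=(\tr X^2)^{1/2}$. Given a measurable function $H(\sfu,z)$ of
$$
\sfu=(\sfu',\sfu''),\quad \sfu'=(\sfu'_0,\dots,\sfu'_d)\in\bR^{d+1},
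\quad \sfu''\in\bS,\quad z=(t,x)\in\bR^{d+1},
$$
we write $H[v](z)=H(v(z),Dv(z),D^2v(z),z)$, where $D$ is differentiation
in $x$. The subject of this note is the equation
\begin{equation}\label{eq}
\partial_t v+H[v]=0
\end{equation}
in $\Pi=[0,T)\times\Omega$, where $T\in(0,\infty)$ and
$\Omega\subset\bR^d$ is a bounded $C^{1,1}$ domain. Put
$$
B_R=\{x\in\bR^d:|x|<R\},\qquad C_R=[0,R^2)\times B_R,\qquad C_R(z)=z+C_R .
$$
The parabolic boundary of a cylinder $Q=[t_0,t_1)\times\cO$ is
$\partial'Q=\bar Q\setminus Q$. Solutions are understood as in
\cite{CKS00} and \cite{Kr18}.

\begin{definition}\label{def}
Let $\cR$ stand for $C$ or $L_p$. A continuous function $v$ on $\Pi$ is an
\emph{$\cR$-viscosity subsolution} of \eqref{eq} if
\begin{equation}\label{visc}
\lim_{s\downarrow0}\esssup_{z\in C_s(z_0)}
\big[\partial_t\phi(z)+H\big(v(z),D\phi(z),D^2\phi(z),z\big)\big]\ge0
\end{equation}
whenever $\bar C_r(z_0)\subset\Pi$, the function $\phi$ is continuous in
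$C_r(z_0)$ with generalized derivatives
$\partial_t\phi,D\phi,D^2\phi\in\cR(C_r(z_0))$, and
$v-\phi\le(v-\phi)(z_0)$ in $C_r(z_0)$. For \emph{supersolutions} both
inequalities are reversed and the essential infimum is used. A
\emph{solution} has both properties.
\end{definition}

Interior $C^{1+\alpha}$ estimates without convexity of $H$ are due to
Trudinger \cite{Tr88a}, \cite{Tr88b} and Caffarelli \cite{Ca89} for
elliptic equations, and to Wang \cite{Wa92} and Crandall, Kocan, and
\'Swi{\c e}ch \cite{CKS00} for parabolic ones. The last two papers
restrict the oscillation of $H$ in both $t$ and $x$. Krylov constructed
$C^{1+\alpha}_{\loc}$ solutions with no regularity of $H$ in $t$. He did so
first for positively homogeneous principal parts that are VMO in $x$
\cite{Kr14}, and then for general principal parts with small oscillation
in $x$ \cite[Theorem 2.1]{Kr18}. We give a new proof of the latter result.

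The only earlier proof in this generality known to us is that of
\cite{Kr18}. Its approximate solutions are supplied by \cite{Kr17}, which
rests on the $C^{2+\alpha}$ and $W^{1,2}_p$ theories of convex and nearly
convex fully nonlinear equations. A solution of the principal equation is
then enclosed between the solutions of two equations independent of $x$,
and the gap is estimated by differentiating along a family of equations
joining these two. That step needs global Schauder estimates and a boundary
gradient estimate. None of these ingredients is used below, and we quote no
result about nonlinear equations.

Several of our tools have a history. The idea of treating an increment of a
solution as a function of the point and of the step, so that linear theory
applies in $2d$ variables, is Trudinger's \cite{Tr88a}, \cite{Tr88b}. In
\cite[Lemma 4.4]{Kr18} it is combined with the maximum principle to
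estimate the gap just mentioned. Replacing an operator by a multiple of the
Laplacian plus a bounded truncation, and solving the result through
nonlocal approximations, goes back to Evans \cite{Ev80}; see also
\cite{BS91} for the role of monotonicity. The iteration over scales follows
Safonov \cite{Sa88} and Caffarelli \cite{Ca89}. Lemma \ref{lem:time} is an
inhomogeneous form of \cite[Lemma 4.3]{JS17}, and the viscosity property is
verified as in \cite{Kr18}. Our main contribution is Theorem
\ref{thm:decay}. It shows that increments with one fixed relative step
already satisfy an inequality that can be iterated, so that no equation
with frozen coefficients has to be solved.

\section{Main result}

For $\alpha\in(0,1)$, $\kappa\in(1,2)$, and a cylinder $Q$, let
$$
[u]_{C^\alpha(Q)}=\sup\frac{|u(t,x)-u(s,y)|}{|t-s|^{\alpha/2}+|x-y|^\alpha},
$$
$$
[u]_{C^\kappa(Q)}=\sup\frac{|u(t,x)-u(s,x)|}{|t-s|^{\kappa/2}}
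+\sup\frac{|Du(t,x)-Du(t,y)|}{|x-y|^{\kappa-1}},
$$
the suprema being over pairs of distinct points of $Q$. We write
$u\in C^\kappa_{\loc}(\Pi)$ if $u$ and $Du$ are bounded in $Q$ and
$[u]_{C^\kappa(Q)}<\infty$ for each $Q=C_R(z)$ with $\bar Q\subset\Pi$. Let
$\bS_\delta$ be the set of matrices in $\bS$ with eigenvalues in
$[\delta,\delta^{-1}]$.

Fix $\delta\in(0,1]$, $p\in(d+2,\infty)$, $K_0,K_1\in[0,\infty)$,
$R_0\in(0,1]$, $\hat R_0\in(0,\infty]$, and a nonnegative
$\bar G\in L_p(\Pi)$.

\begin{assumption}\label{as1}
(i) $H$ is Lipschitz in $\sfu''$, and $D_{\sfu''}H\in\bS_\delta$ wherever
this derivative exists.

(ii) One of the following holds.

(a) For each $\sfu_0$ and $z_0\in\Pi$ we have
$H(\sfu,z)-H(\sfu_0,z)\to0$ as $\sfu\to\sfu_0$, uniformly in $z$ near $z_0$.

(b) For each $M<\infty$, $H$ is continuous in $(\sfu'_1,\dots,\sfu'_d)$
uniformly in $|\sfu'_0|\le M$, $\sfu''\in\bS$, and $z\in\Pi$.
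\end{assumption}

\begin{assumption}\label{as2}
$H(\sfu,z)=F(\sfu'_0,\sfu'',z)+G(\sfu,z)$, where:

(i) $F$ and $G$ are measurable, and are continuous in $\sfu$ for each $z$.

(ii) $|G(\sfu,z)|\le K_0|\sfu'|+\bar G(z)$.

(iii) $F$ is Lipschitz in $\sfu''$, and
$D_{\sfu''}F+\theta_0\varepsilon\in\bS_{\delta/2}$ for all
$\varepsilon\in\bS$ with $|\varepsilon|=1$, wherever the derivative exists.

(iv) If $|x_1-x_2|\le R_0$ and $|\sfu'_0-\sfv'_0|<\hat R_0$, then
$$
|F(\sfu'_0,\sfu'',t,x_1)-F(\sfv'_0,\sfu'',t,x_2)|\le K_1+\theta_0|\sfu''|.
$$

(v) $F(\sfu'_0,0,z)\equiv0$.
\end{assumption}

\begin{theorem}\label{thm:main}
There are $\theta_0=\theta_0(d,\delta)\in(0,1]$ and
$\kappa=\kappa(d,\delta,p)\in(1,2)$ with the following property. Let
Assumptions \ref{as1} and \ref{as2} hold and let $g\in C(\bar\Pi)$. Then
there is $v\in C^\kappa_{\loc}(\Pi)\cap C(\bar\Pi)$, equal to $g$ on
$\partial'\Pi$, which solves \eqref{eq} in the $C$-viscosity sense in case
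{\rm(a)} and in the $L_p$-viscosity sense in case {\rm(b)}. If
\begin{equation}\label{cyl}
0<r<R\le R_0,\qquad C_R(z)\subset\Pi,\qquad \osc_{C_R(z)}v<\hat R_0,
\end{equation}
then, with $N=N(d,\delta,K_0,\kappa)$,
\begin{equation}\label{est}
[v]_{C^\kappa(C_r(z))}\le N(R-r)^{-\kappa}\sup_{C_R(z)}|v|
+N\big(K_1+\|\bar G\|_{L_p(C_R(z))}\big).
\end{equation}
\end{theorem}

The proof is completed in Section \ref{sec:proof}. This is Theorem 2.1 of
\cite{Kr18}, apart from two slips in its statement, which the next two
remarks correct.

\begin{remark}
The range of $\hat R_0$ is printed in \cite{Kr18} as $[0,\infty]$, but the
proof there needs $\hat R_0>0$, as does ours. For $\hat R_0=0$ condition
(iv) is void. This would admit linear equations with merely measurable
coefficients, for which even Lipschitz estimates fail \cite{Sa87}.
\end{remark}

\begin{remark}
The dependence of $N$ on $\kappa$ is listed in \cite{Kr14} but not in
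\cite{Kr18}. It cannot be omitted. Take $\Pi=C_1$, $g=0$, and
$\chi\in C_0^\infty((-1,1)\times B_{1/4})$ equal to $x^1$ near the origin.
Put
$$
v=\sum_{k=1}^m2^{-k}\chi(4^kt,2^kx),\qquad F=2\tr\sfu'',\qquad
G=-\partial_tv-2\Delta v .
$$
The assumptions hold with $\delta=1/2$, $K_0=K_1=0$, $R_0=1$,
$\hat R_0=\infty$, and $\bar G=|G|$, and $v$ is the only solution. We have
$|v|\le N$ and $[v]_{C^\kappa(C_{1/2})}\ge m$. The terms of $G$ have equal
$L_{d+2}$-norms and their supports have bounded overlap, so
$\|G\|_{L_{d+2}}\le Nm^{1/(d+2)}$. Hence the constant in \eqref{est} cannot
stay bounded as $p\downarrow d+2$. On the other hand, our $\theta_0$ does
not depend on $p$, and neither do $\kappa$ and $N$ for large $p$; see
\eqref{kappa}.
\end{remark}

Here is the idea of the proof. If $G=0$ and $K_1=0$, then locally a
solution $u$ satisfies $|\partial_tu+\bar F(D^2u,t)|\le\theta_0|D^2u|$ with
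$\bar F$ independent of $x$. The increment $W=u(t,x+h\eta)-u(t,x)$
therefore solves a linear equation up to an error of order
$\theta_0|D^2u|$. But $D_{x\eta}W=hD^2u(t,x+h\eta)$, so for $\theta_0=h^2$
this error is a small perturbation of the coefficients of a uniformly
parabolic equation in $(t,x,\eta)$. Thus $W$ is H\"older continuous with
constants independent of $h$. Averaging in $\eta$ shows that the short
increments of $u$ are closer to linear in a smaller cylinder, and we
iterate. To have solutions with second derivatives, we carry this out for
cut-off equations that are bounded perturbations of the heat equation.

\section{Some facts about linear equations}

Set $\nu=\delta/2$. The symbols $\cL$ and $\cL_n$ denote operators
$\partial_t+a^{ij}D_{ij}$ with measurable $\bS_\nu$-valued $a$, which may
change from one occurrence to the next. Relations involving generalized
derivatives hold almost everywhere. If a relation such as $|\cL u|\le f$
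can be satisfied at almost every point by some $a\in\bS_\nu$, then it can be
satisfied by a measurable $a$: take the admissible matrix of least norm.

For $Q=[t_0,t_1)\times\cO$ the subscript ``loc'' refers to compact subsets
of $Q$, which may meet $\{t=t_0\}$. Put
$$
\cW(Q)=C(\bar Q)\cap\bigcap_{q<\infty}W^{1,2}_{q,\loc}(Q),\qquad
\langle f\rangle_Q=\Big(\frac1{|Q|}\int_Q|f|^{d+1}\,dz\Big)^{1/(d+1)} .
$$
We use the following four classical facts.

\smallskip
\textbf{(L1)} \emph{The heat equation} (\cite[Chapters II and IV]{LSU},
\cite{Li}). Let $\cO$ be a bounded $C^{1,1}$ domain and $g\in C(\bar Q)$.
There is $v^0\in\cW(Q)$ with $(\partial_t+\nu\Delta)v^0=0$ in $Q$ and
$v^0=g$ on $\partial'Q$. Let $d+2<q<\infty$. For $f\in L_q(Q)$ the equation
$(\partial_t+\nu\Delta)u=-f$ has a unique solution
$u=\cG f\in W^{1,2}_q(Q)$ vanishing on $\partial'Q$, and
$\cG:L_q(Q)\to W^{1,2}_q(Q)$ is bounded. The map $u\mapsto(u,Du)$ is
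compact from $W^{1,2}_q(Q)$ to $C(\bar Q)$.

\smallskip
\textbf{(L2)} \emph{The Aleksandrov--Krylov--Tso estimate} (\cite{Ts85},
\cite[Theorem 7.1]{Li}). Let $w\in W^{1,2}_{d+1,\loc}(C_r)\cap C(\bar C_r)$.
Let $\Gamma(w)$ be the set of $(t,x)\in C_r$ for which some affine function
majorizes $w(t,\cdot)$ in $B_r$ and equals it at $x$. Then
$$
\max_{\bar C_r}w\le\max_{\partial'C_r}w
+N(d,\delta)\,r^2\big\langle(\cL w)_-\mathbf 1_{\Gamma(w)}\big\rangle_{C_r}.
$$

\smallskip
\textbf{(L3)} \emph{The Krylov--Safonov estimate} (\cite{KS80},
\cite[Chapter VII]{Li}). Let $\cO\subset\bR^k$ be a bounded domain and let
$Q'$ be a cylinder with $\bar Q'\subset Q$. Suppose that $w\in\cW(Q)$ and
$|\partial_tw+a^{ij}D_{ij}w|\le K$, where $K$ is a constant and $a$ is a
measurable symmetric $k\times k$ matrix with eigenvalues in
$[\mu,\mu^{-1}]$, $\mu>0$. Then
$[w]_{C^\alpha(Q')}\le N(\sup_Q|w|+K)$, where
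$\alpha=\alpha(k,\mu)\in(0,1)$ and $N=N(k,\mu,Q,Q')$.

\smallskip
\textbf{(L4)} \emph{Compactness} (\cite[Chapters 3 and 4]{Kr87},
\cite[Chapter VII]{Li}). Fix $g\in C(\bar\Pi)$. The functions
$u\in\cW(\Pi)$ that equal $g$ on $\partial'\Pi$ and satisfy
$|\cL u|\le K_0(|u|+|Du|)+\bar G$ for some $\cL$ are uniformly bounded and
equicontinuous on $\bar\Pi$.

\smallskip
The bound and the interior equicontinuity in (L4) are the versions of (L2)
and (L3) with bounded lower-order coefficients and a free term in
$L_{d+1}$. At the boundary, take a smooth $g_\varepsilon$ with
$|g-g_\varepsilon|\le\varepsilon$, and split $\bar G$ into a bounded part
and a part of $L_{d+1}$-norm at most $\varepsilon$. The usual barriers then
give $|u-g_\varepsilon|\le N\varepsilon
+N_\varepsilon\min(T-t,\dist(x,\partial\Omega))$.

We need two consequences of (L2). In both of them $N=N(d,\delta)$.

\begin{lemma}\label{lem:time}
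If $w\in\cW(C_r)$ and $\osc_{B_r}w(t,\cdot)\le A$ for all $t\in[0,r^2)$,
then $\osc_{C_r}w\le N\big(A+r^2\langle\cL w\rangle_{C_r}\big)$.
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Put $\beta=N\langle\cL w\rangle_{C_1}$ with $N$ from
(L2), take $\lambda>A+\beta$, and set
$$
\tilde w=w-\lambda\big(|x|^2+2d\nu^{-1}(1-t)\big),\qquad
M=\max_{\bar C_1}\tilde w .
$$
Since $\cL\tilde w\ge\cL w$, by (L2) there is $(t,x)\in\partial'C_1$ with
$\tilde w(t,x)\ge M-\beta$. If $|x|=1$, then
$\tilde w(t,x)\le\tilde w(t,0)+A-\lambda<M-\beta$, which is impossible. So
$t=1$ and $M\le w(1,0)+A+\beta$. Hence $w\le w(1,0)+N\lambda$. Let
$\lambda\downarrow A+\beta$, and apply the same argument to $-w$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $w_n\in W^{1,2}_{d+1}(C_r)\cap C(\bar C_r)$ converge uniformly to a
function $w$ with $w\le w(0)$. Let $\gamma>0$ and $\psi=|x|^2+t$. Suppose
that $-\cL_nw_n\le f_n$ on $\Gamma(w_n-\gamma\psi)$, where $f_n\to f$ in
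$L_{d+1}(C_r)$. Then
$$
\gamma\le N\big\langle(f+N\gamma)_+\big\rangle_{C_r}.
$$
\end{lemma}

\begin{proof}
We have $\psi(0)=0$, $\psi\ge r^2$ on $\partial'C_r$, and $\cL_n\psi\le N$.
Applying (L2) to $w_n-\gamma\psi$ gives
$$
w_n(0)\le\max_{\partial'C_r}w_n-\gamma r^2
+Nr^2\big\langle(f_n+N\gamma)_+\big\rangle_{C_r}.
$$
Let $n\to\infty$.
\end{proof}

\section{Solvability of cut-off equations}

Call a function $\Phi(\sfu,z)$ \emph{elliptic} if for any $\sfu'$, $z$, and
$X,Y\in\bS$ there is $a\in\bS_\nu$ such that
$$
\Phi(\sfu',X,z)-\Phi(\sfu',Y,z)=a^{ij}(X-Y)_{ij}.
$$
Since $\bS_\nu$ is convex and compact, $H$ and $F$ are elliptic. For
$n=1,2,\dots$ define the \emph{cut-off} of $\Phi$ by
$$
\Phi_n=\nu\tr\sfu''+T_n(\Phi-\nu\tr\sfu''),\qquad
T_n(s)=\max(-n,\min(s,n)).
$$
For any $s,s'$ we have $T_n(s)-T_n(s')=\mu(s-s')$ with some $\mu\in[0,1]$.
Therefore $|\Phi_n-\Phi'_n|\le|\Phi-\Phi'|$ for any two functions $\Phi$
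and $\Phi'$. Also, if $\Phi$ is elliptic, then so is $\Phi_n$, with
$\mu a+(1-\mu)\nu I$ in place of $a$.

\begin{theorem}\label{thm:exist}
Let $Q$ and $g$ be as in {\rm(L1)}. Let $\Phi$ be elliptic, continuous in
$\sfu$, and measurable in $z\in Q$. Then for every $n$ there is
$v\in\cW(Q)$ such that $\partial_tv+\Phi_n[v]=0$ in $Q$ and $v=g$ on
$\partial'Q$.
\end{theorem}

\begin{proof}
Put $\Psi=\Phi_n-\nu\tr\sfu''$ and $\Lambda=d/\nu$. Then $|\Psi|\le n$.
Since $\mu(a-\nu I)$ is nonnegative with trace at most $\Lambda$,
\begin{equation}\label{mono}
\Psi(\sfu',X,z)\le\Psi(\sfu',Y,z)+\Lambda\max_{|e|\le1}(X-Y)e\cdot e .
\end{equation}
We seek $f$ in $\cK=\{f\in L_p(Q):|f|\le n\}$ such that $v=v^0+\cG f$
satisfies $\Psi[v]=f$.

\emph{Step 1. Approximation.} Let $X_1,X_2,\dots$ be dense in $\bS$, and
put
$$
\Delta_{m,e}w(t,x)=m^2\big[w(t,x+e/m)-2w(t,x)+w(t,x-e/m)\big].
$$
At points with $\dist(x,\partial\cO)>1/m$ define
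$$
\Psi^m[u,w]=n\wedge\min_{k\le m}\Big\{\Psi(u,Du,X_k,z)
+\Lambda\max_{|e|\le1}\big(\Delta_{m,e}w-X_ke\cdot e\big)\Big\},
$$
and set $\Psi^m[u,w]=0$ at the other points of $Q$. The inner maximum is
nonnegative, so $|\Psi^m|\le n$.

The set $\cK$ is convex and weakly compact. Consider the map of $\cK$ into
itself that sends $f$ to $\Psi^m[u,u]$, where $u=v^0+\cG f$. By (L1) and
dominated convergence, it turns weak convergence into strong convergence.
By Schauder's theorem it has a fixed point $f_m$. Thus
$$
v_m=v^0+\cG f_m,\qquad f_m=\Psi^m[v_m,v_m].
$$
Along a subsequence $f_m\to f\in\cK$ weakly. Then $v_m\to v:=v^0+\cG f$ and
$Dv_m\to Dv$ uniformly in $Q$.

\emph{Step 2. The functions $\beta_m:=\Psi^m[v_m,v]$ tend to $\Psi[v]$
almost everywhere.} For almost every $t$ the function $Dv(t,\cdot)$ is in
$W^1_{p,\loc}$ with $p>d$, so it is differentiable almost everywhere
\cite[Section 6.2]{EG}. Hence, at almost every $z$, we have
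$\Delta_{m,e}v\to D^2v\,e\cdot e$ uniformly in $|e|\le1$. At such a point
\eqref{mono} gives $\beta_m\ge\Psi(v_m,Dv_m,D^2v,z)-o(1)$, so that
$\liminf\beta_m\ge\Psi[v]$. For each $k$ we also have
$$
\limsup\beta_m\le\Psi(v,Dv,X_k,z)+\Lambda|D^2v-X_k|,
$$
and we let $X_k$ approach $D^2v(z)$.

\emph{Step 3. $\Psi[v]=f$.} Let $z_0\in Q$ be a Lebesgue point of the
bounded function $\Psi[v]-f$ with respect to the cylinders $C_r(z_0)$.
Almost every point is such. Shift $z_0$ to the origin and let
$\bar C_r\subset Q$. Fix $\gamma>0$ and a sign, and put $w_m=\pm(v_m-v)$.

At a point of $\Gamma(w_m-\gamma\psi)$ with $|x|<r-1/m$ we have
$\Delta_{m,e}w_m\le2\gamma$ for all $|e|\le1$. By the definition of
$\Psi^m$, this implies $\pm(f_m-\beta_m)\le2\Lambda\gamma$. So on
$\Gamma(w_m-\gamma\psi)$
$$
-(\partial_t+\nu\Delta)w_m=\pm(f_m-f)
\le\pm(\beta_m-f)+2\Lambda\gamma+2n\mathbf 1_{\{|x|\ge r-1/m\}} .
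$$
By Step 2 and Lemma \ref{lem:limit} with $w=0$,
$$
\gamma\le N\big\langle\big(\pm(\Psi[v]-f)+N\gamma\big)_+\big\rangle_{C_r},
\qquad N=N(d,\delta).
$$
Letting $r\downarrow0$ gives $\pm(\Psi[v]-f)(z_0)>-N\gamma$. Since $\gamma$
and the sign are arbitrary, $\Psi[v](z_0)=f(z_0)$.
\end{proof}

\section{Main estimate for increments of solutions}

For $h\in(0,1/2]$ and a bounded function $u$ on $C_r$ define
$$
E_r(u)=\min_{b\in\bR^d}\
\sup_{\substack{(t,x),(t,y)\in C_r\\ |x-y|\le hr}}
|u(t,x)-u(t,y)-b\cdot(x-y)| .
$$
This is a seminorm, and $E_r(u)\le2\sup_{C_r}|u|$.

\begin{theorem}\label{thm:decay}
There are $h,\rho\in(0,1/4]$ and $\kappa_0\in(1,2)$, depending only on $d$
and $\delta$, with the following property. If $\bar F(\sfu'',t)$ is
elliptic and $u\in\cW(C_r)$ satisfies
\begin{equation}\label{ineq}
|\partial_tu+\bar F(D^2u,t)|\le h^2|D^2u|+K_1\quad\text{in }C_r,
\end{equation}
then
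$$
E_{\rho r}(u)\le\tfrac12\rho^{\kappa_0}\big(E_r(u)+K_1r^2\big).
$$
\end{theorem}

\begin{proof}
For now let $h,\rho\in(0,1/4]$ be arbitrary subject to
$(3+\sqrt d)h\le\nu/2$. The constants $N$ and $N_0$ below depend only on
$d$ and $\delta$, and not on $h$ or $\rho$. Replacing $u$ by
$r^{-2}u(r^2t,rx)$, we may take $r=1$. After subtracting a linear function
of $x$ from $u$, we may also assume that
$$
W(t,x,\eta):=u(t,x+h\eta)-u(t,x)
$$
satisfies $|W|\le E_1(u)$ in $Q=[0,1)\times B_{1/2}\times B_1$. Clearly
$W\in\cW(Q)$.

Write $X=D^2u(t,x)$ and $Y=D^2u(t,x+h\eta)$. The Hessian of $W$ in
$(x,\eta)$ is
$$
Z=\begin{pmatrix}Y-X&hY\\ hY&h^2Y\end{pmatrix},
\qquad\text{so that}\quad |Y-X|\le|Z|,\quad h|Y|\le|Z| .
$$
Use \eqref{ineq} at $(t,x+h\eta)$ and at $(t,x)$, subtract, and add
$\Delta_\eta W=h^2\tr Y$. At almost every point of $Q$ we get, with some
$a\in\bS_\nu$,
\begin{align*}
|\partial_tW+a^{ij}D_{x^ix^j}W+\Delta_\eta W|
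&\le h^2\big(|X|+|Y|+\sqrt d\,|Y|\big)+2K_1\\
&\le(3+\sqrt d)h|Z|+2K_1\le\tfrac\nu2|Z|+2K_1 .
\end{align*}
Consequently $|\partial_tW+\tr(\mathbf aZ)|\le2K_1$, where
$$
\mathbf a=\begin{pmatrix}a&0\\0&I\end{pmatrix}+\mu\frac Z{|Z|}
\qquad(0/0:=0)
$$
for a suitable $\mu\in[-\nu/2,\nu/2]$. The eigenvalues of $\mathbf a$ lie
in $[\nu/2,2/\nu]$. By (L3) with $k=2d$, there is
$\alpha=\alpha(d,\delta)\in(0,1)$ such that
$$
[W]_{C^\alpha(C_{1/4}\times B_{1/2})}\le NA,\qquad A:=E_1(u)+K_1 .
$$

Fix $\zeta\in C_0^\infty(B_{1/2})$ with unit integral, and let
$\bar u(t,x)=\int u(t,x+h\eta)\zeta(\eta)\,d\eta$. Then
$$
\bar u-u=\int W\zeta\,d\eta,\qquad hD\bar u=-\int WD\zeta\,d\eta ,
$$
so the $C^\alpha(C_{1/4})$-seminorms of $\bar u-u$ and $hD\bar u$ are at
most $NA$. Let $b=D\bar u(0)$, and let $(t,x),(t,y)\in C_\rho$ with
$|x-y|\le h\rho$. Writing $u=\bar u+(u-\bar u)$, we find
$$
|u(t,x)-u(t,y)-b\cdot(x-y)|\le h\rho\cdot NAh^{-1}\rho^\alpha
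+NA(h\rho)^\alpha .
$$
Thus $E_\rho(u)\le N_0(\rho^{1+\alpha}+h^\alpha)A$. Put
$\kappa_0=1+\alpha/2$. Choose first $\rho$ so that
$N_0\rho^{\alpha/2}\le1/4$, and then $h$ so that
$N_0h^\alpha\le\rho^{\kappa_0}/4$.
\end{proof}

\section{Proof of Theorem \protect\ref{thm:main}}\label{sec:proof}

With $h,\rho,\kappa_0$ from Theorem \ref{thm:decay}, set
\begin{equation}\label{kappa}
\theta_0=h^2,\qquad \kappa=\min\Big(\kappa_0,\,2-\frac{d+2}p\Big).
\end{equation}
In this section $N$ depends only on $d,\delta,K_0$, and $\kappa$. Theorem
\ref{thm:exist} provides $v_n\in\cW(\Pi)$ with
$$
\partial_tv_n+H_n[v_n]=0\quad\text{in }\Pi,\qquad
v_n=g\quad\text{on }\partial'\Pi .
$$

We first fix $n$, write $v=v_n$, and put $f=K_0(|v|+|Dv|)+\bar G$. We have
$|H_n-F_n|\le|G|$, and $F_n$ is elliptic and vanishes at $\sfu''=0$. Hence
\begin{equation}\label{lin}
|\partial_tv+F_n[v]|\le f,\qquad |\cL v|\le f
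\end{equation}
for some $\cL$. Call a cylinder $C=C_R(z_0)$ \emph{good} if $R\le R_0$,
$\bar C\subset\Pi$, and $\osc_Cv<\hat R_0$. Any cylinder $C_r(z)$ contained
in a good one is good. For good $C=C_R(z_0)$ put
$$
J(C)=\sup_C|v|+R^\kappa\big(K_1+\|\bar G\|_{L_p(C)}\big),\qquad
A(C)=J(C)+R^2\sup_C|Dv| .
$$
For $z_0=(t_0,x_0)$ let $\ell_{z_0}(x)=v(z_0)+Dv(z_0)\cdot(x-x_0)$.

\begin{lemma}\label{lem:point}
If $C=C_R(z_0)$ is good and $0<r\le R$, then
$$
R|Dv(z_0)|\le NA(C),\qquad
\sup_{C_r(z_0)}|v-\ell_{z_0}|\le NA(C)(r/R)^\kappa .
$$
\end{lemma}

\begin{proof}
Shift $z_0$ to the origin and write $A=A(C)$. By H\"older's inequality,
\eqref{kappa}, and $r\le R\le1$,
\begin{equation}\label{free}
K_1r^2+r^2\langle f\rangle_{C_r}\le NA(r/R)^\kappa .
\end{equation}
Apply Theorem \ref{thm:exist} in $C_r$ to $\Phi=F(v(z),\sfu'',z)$. It gives
$u\in\cW(C_r)$ with
$$
\partial_tu+F_n(v(z),D^2u,z)=0\quad\text{in }C_r,\qquad
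u=v\quad\text{on }\partial'C_r .
$$
By \eqref{lin} and ellipticity, $|\cL(v-u)|\le f$. So (L2) and
\eqref{free} yield $|v-u|\le NA(r/R)^\kappa$ in $C_r$. Because $C$ is good,
Assumption \ref{as2} (iv) shows that $u$ satisfies \eqref{ineq} with
$\bar F(\sfu'',t)=F_n(v(0),\sfu'',t,0)$. Theorem \ref{thm:decay} and the
bound on $v-u$ now give
$$
E_{\rho r}(v)\le\tfrac12\rho^\kappa E_r(v)+NA(r/R)^\kappa .
$$
Put $r_k=\rho^kR$ and $e_k=\rho^{-k\kappa}E_{r_k}(v)$. Then $e_0\le2A$ and
$e_{k+1}\le e_k/2+NA$, so $e_k\le NA$ for all $k$.

Let $b_k$ be a minimizer in the definition of $E_{r_k}(v)$. A segment in
$B_{r_k}$ splits into at most $1+2/h$ pieces of length at most $hr_k$, and
$h=h(d,\delta)$. Hence for each $t\in[0,r_k^2)$ the oscillation of
$v(t,x)-b_k\cdot x$ over $B_{r_k}$ is at most $NA\rho^{k\kappa}$. By Lemma
\ref{lem:time}, \eqref{lin}, and \eqref{free},
\begin{equation}\label{aff}
|v-v(0)-b_k\cdot x|\le NA\rho^{k\kappa}\quad\text{in }C_{r_k}.
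\end{equation}
It follows that $R|b_0|\le NA$ and
$R|b_{k+1}-b_k|\le NA\rho^{k(\kappa-1)}$. Therefore the $b_k$ converge to
some $b$, with $R|b|\le NA$ and $r_k|b-b_k|\le NA\rho^{k\kappa}$. So
\eqref{aff} remains true with $b$ in place of $b_k$. Since $\kappa>1$, this
forces $b=Dv(0)$. It remains to choose $k$ with $r_{k+1}<r\le r_k$.
\end{proof}

\begin{lemma}\label{lem:apriori}
If $C_R(z)$ is good and $0<r<R$, then $v=v_n$ satisfies \eqref{est}.
\end{lemma}

\begin{proof}
We first show that for every good $C=C_R(z_0)$
\begin{equation}\label{grad}
R\sup_{C_{R/2}(z_0)}|Dv|\le NJ(C).
\end{equation}
Let $z_0=0$. For $z=(t,x)\in C$ put $s(z)=R-\max(|x|,\sqrt t)$, and let
$S=\sup_C s|Dv|$, which is finite. For $\varepsilon\in(0,1/2]$ the cylinder
$C'=C_{\varepsilon s(z)}(z)$ lies in $C$, and $s\ge s(z)/2$ on it. Hence
$A(C')\le J(C)+2\varepsilon^2S$. Lemma \ref{lem:point}, applied to $C'$ for
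every $z\in C$, gives $\varepsilon S\le N_1(J(C)+2\varepsilon^2S)$, where we
may assume $N_1\ge1$. Taking $\varepsilon=1/(4N_1)$ we get $S\le NJ(C)$,
and \eqref{grad} follows.

Now let $C_R(z)$ be the cylinder in the statement, and put
$$
\sigma=R-r,\qquad
M=\sigma^{-\kappa}\sup_{C_R(z)}|v|+K_1+\|\bar G\|_{L_p(C_R(z))}.
$$
For $z_0=(t_0,x_0)\in C_r(z)$ we have $C_\sigma(z_0)\subset C_R(z)$ and
$J(C_\sigma(z_0))\le M\sigma^\kappa$. By \eqref{grad},
\begin{equation}\label{far}
|v(z_0)|+\sigma|Dv(z_0)|+A\big(C_{\sigma/2}(z_0)\big)\le NM\sigma^\kappa .
\end{equation}
Lemma \ref{lem:point} then gives
\begin{equation}\label{near}
|v-\ell_{z_0}|\le NM\tau^\kappa\quad\text{in }\bar C_\tau(z_0),\qquad
0<\tau\le\sigma/2 .
\end{equation}

If $(t_0+\tau^2,x_0)\in C_r(z)$, then
$|v(t_0+\tau^2,x_0)-v(z_0)|\le NM\tau^\kappa$, by \eqref{near} for
$\tau\le\sigma/2$ and by \eqref{far} otherwise. Next, let
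$z_1=(t_0,x_1)\in C_r(z)$ and $\tau=|x_1-x_0|$. If $\tau\le\sigma/4$, then
\eqref{near} for $z_0$ and for $z_1$ shows that
$|\ell_{z_0}-\ell_{z_1}|\le NM\tau^\kappa$ on $x_0+B_\tau$. Hence
$|Dv(z_0)-Dv(z_1)|\le NM\tau^{\kappa-1}$. If $\tau>\sigma/4$, the same
bound follows from \eqref{far}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By \eqref{lin} and (L4), a subsequence of the $v_n$ converges uniformly on
$\bar\Pi$. From now on $n$ runs through this subsequence and $v$ denotes
the limit. Clearly $v\in C(\bar\Pi)$ and $v=g$ on $\partial'\Pi$.

Suppose that \eqref{cyl} holds and $r<R'<R$. For large $n$ the cylinder
$C_{R'}(z)$ is good for $v_n$, so Lemma \ref{lem:apriori} bounds
$[v_n]_{C^\kappa(C_r(z))}$ uniformly in $n$. By interpolation in $x$, the
gradients $Dv_n$ converge uniformly on $C_r(z)$, necessarily to $Dv$.
Letting $n\to\infty$ and then $R'\uparrow R$, we obtain \eqref{est}. Since
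$v$ is continuous and $\hat R_0>0$, every point of $\Pi$ has such a
$C_r(z)$ as a neighborhood relative to $\Pi$. Thus
$v\in C^\kappa_{\loc}(\Pi)$, $Dv$ is continuous, and $Dv_n\to Dv$ locally
uniformly in $\Pi$.

Let $\phi$ and $z_0$ be as in Definition \ref{def}, with $\cR=C$ in case
(a) and $\cR=L_p$ in case (b). For all small $s$ we have
$\phi\in W^{1,2}_p(C_s(z_0))$, so $\phi$ and $D\phi$ are continuous on
$\bar C_s(z_0)$. Since $H_n$ is elliptic,
$$
-\cL_n(v_n-\phi)=\partial_t\phi+H_n(v_n,Dv_n,D^2\phi,\cdot).
$$
We have $|H_n(\sfu,z)|\le N|\sfu|+\bar G(z)$, and $H_n=H$ wherever
$|H-\nu\tr\sfu''|\le n$. By dominated convergence, the right-hand side
tends to $\partial_t\phi+H(v,Dv,D^2\phi,\cdot)$ in $L_{d+1}(C_s(z_0))$.
Lemma \ref{lem:limit}, with $w_n=v_n-\phi$ and arbitrary $\gamma>0$, shows
that
\begin{equation}\label{last}
\esssup_{C_s(z_0)}\big[\partial_t\phi+H(v,Dv,D^2\phi,\cdot)\big]\ge0 .
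\end{equation}

The continuous functions $Dv$ and $D\phi$ agree at $z_0$, because $v-\phi$
has a maximum there. Hence
$$
H(v,Dv,D^2\phi,z)-H(v,D\phi,D^2\phi,z)\to0\quad\text{as }z\to z_0 .
$$
In case (b) this is immediate from the assumption. In case (a) it holds
because $D^2\phi$ is continuous as well, so that both triples of arguments
tend to $(v,D\phi,D^2\phi)(z_0)$. Therefore \eqref{last} implies
\eqref{visc}, and $v$ is a subsolution. The same argument with
$w_n=\phi-v_n$ shows that $v$ is a supersolution.
\end{proof}

\end{document}
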